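\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}

\title[On the failure of a higher analogue of mho]{On the failure of a higher analogue of mho:\\ two partial results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feldman has announced that $\mho(S^2_1,\omega_1)$, a version of Moore's principle $\mho$ at $\omega_2$, can consistently fail.
This note aims at a simpler proof and falls short: that consistency statement is not proved here.
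We prove two partial results.
Over any model of $\ch$, a two-step forcing that preserves $\aleph_1$ and $\aleph_2$ destroys all ground model witnesses at once, without large cardinals.
On the other hand, the principle follows from $2^{\aleph_0}\le\aleph_2$, so every model of its failure has a large continuum.
\end{abstract}
\maketitle

\section{Introduction}
Moore \cite{Moore08} isolated the weak club-guessing principle $\mho$ in his work on Aronszajn lines.
We study its analogue on the set $S:=S^2_1$ of ordinals below $\omega_2$ that have cofinality $\omega_1$.

\begin{defn}
A \emph{candidate} is a sequence $c=\langle (h_\delta,C_\delta)\mid\delta\in S\rangle$ in which $C_\delta$ is a club in $\delta$ of order type $\omega_1$,
and $h_\delta:\delta\to\omega_1$ satisfies $h_\delta(\alpha)=h_\delta(\min(C_\delta\setminus\alpha))$ for all $\alpha<\delta$.
It is a \emph{witness} if for each cofinal $A\s\omega_2$ there is $\delta\in S$ such that, for all $\tau<\omega_1$,
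$$\sup\{\alpha\in A\cap\delta\mid \min(C_\delta\setminus\alpha)\in S\text{ and }h_\delta(\alpha)=\tau\}=\delta.$$
The principle $\mho(S^2_1,\omega_1)$ says that a witness exists.
\end{defn}

Shelah proved the version with countably many colours in $\zfc$ (see \cite[\S1]{IR}).
Inamdar and Rinot \cite{IR} derived the version with $\omega_1$ colours from a colouring principle on $\omega_1$ that follows from $\ch$.
Larson \cite{Larson} had shown that this colouring principle can fail.
The main theorem of Feldman \cite{Feldman} states that $\mho(S^2_1,\omega_1)$ can fail, relative to a supercompact cardinal with an inaccessible above it.

\emph{We have not obtained a proof of Feldman's theorem.}
We prove its restriction to ground model candidates, and we prove a constraint on any model of the full statement.

\begin{thma}
Assume $\ch$. There is a forcing extension with the same $\omega_1$ and $\omega_2$ in which no candidate from the ground model is a witness.
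\end{thma}

\begin{thmb}
If $2^{\aleph_0}\le\aleph_2$, then $\mho(S^2_1,\omega_1)$ holds.
\end{thmb}

Theorem B rules out several natural routes to a short proof.
For instance, the principle holds under the proper forcing axiom, and it continues to hold in every extension of such a model that adds no reals.
We know of no earlier statement of either theorem.

We use nothing from \cite{Feldman}, and there are two steps in it that we could not verify.
\begin{itemize}
\item Remark~3.5 there infers from properness that a name for a countable ordinal has only countably many possible values.
This fails for proper forcing in general, as the first value of a function $\omega_1\to\omega_1$ added by countable conditions shows.
The remark is used to choose the omitted colours.
\item In \S4.3 there, a condition $p$ is amalgamated with some $q\in\mathsf M$.
For $\gamma\in\operatorname{dom}(F_q)$ and an uncountable model $\mathsf K$ of $p$, the colour $\tau^\gamma_{\delta_{\mathsf K}}$ is chosen afresh.
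If $\mathsf K$ also occurs in $q$, then $q$ has already fixed this colour, and the ordering does not allow it to change.
If the old colour is kept, the uncountable models of $p$ below $\mathsf K$ and outside $\mathsf M$ must avoid it, and we found no argument for that.
\end{itemize}
We do not claim that Feldman's theorem is false, and Theorem B does not contradict it.

Several of our tools are borrowed.
The poset $\mathbb L$ below is a variation on Larson's forcing.
Its properness is proved by the tree argument of Todorcevic's side condition method \cite{Tod},
and it preserves $\ch$ by the usual argument with isomorphic models (compare \cite[Chapter VIII]{ShF}).
The poset $\mathbb Q$, and the idea of placing each extension inside a single interval of $C_\delta$,
follow the work of Shelah \cite{Sh587} and Asper\'o \cite{Aspero} on destroying club guessing.
Trying $\aleph_1$ many colourings at once and intersecting the resulting clubs is the method of \cite{IR}.

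\subsection{Organization of this paper}
Section~\ref{sec2} collects preliminaries.
Section~\ref{sec3} defines $\mathbb L$, Section~\ref{sec4} proves that it is proper, and Section~\ref{sec5} shows that it preserves $\aleph_2$ and $\ch$.
Theorem A is proved in Section~\ref{sec6}.
Theorem B is proved in Section~\ref{sec7}, which depends only on Section~\ref{sec2}.

\section{Preliminaries on candidates}\label{sec2}
Functions into the ordinals are compared pointwise, and $\max(F,F')$ is the pointwise maximum.
Throughout, $\chi$ is a sufficiently large regular cardinal.

\begin{defn}
Let $c=\langle (h_\delta,C_\delta)\mid\delta\in S\rangle$ be a candidate.
A set $A\s\omega_2$ is \emph{$c$-thin} if for every $\delta\in S$ there is $\tau<\omega_1$ such that $\{\alpha\in A\cap\delta\mid h_\delta(\alpha)=\tau\}$ is bounded in $\delta$.
\end{defn}

If some cofinal set is $c$-thin, then $c$ is not a witness.

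\begin{lemma}\label{club}
Suppose that a candidate $\langle (h_\delta,C_\delta)\mid\delta\in S\rangle$ is not a witness.
Then there is a club $D\s\omega_2$ such that for every $\delta\in S$ there is $\tau<\omega_1$ for which
$$\{\alpha\in D\cap\delta\mid \min(C_\delta\setminus\alpha)\in S\text{ and }h_\delta(\alpha)=\tau\}$$
is bounded in $\delta$.
\end{lemma}
\begin{proof}
Let $A$ be a cofinal set showing that the candidate is not a witness, and let $D$ be the club of its limit points.
Suppose that $\alpha\in D\cap\delta$ and $\gamma:=\min(C_\delta\setminus\alpha)\in S$.
The set $C_\delta\cap\gamma$ is countable, hence bounded in $\gamma$.
So it is empty or has a maximum, and that maximum is below $\alpha$.
Thus all large enough $\alpha'\in A\cap\alpha$ satisfy $\min(C_\delta\setminus\alpha')=\gamma$ and $h_\delta(\alpha')=h_\delta(\alpha)$.
Therefore a colour that works for $A$ at $\delta$ also works for $D$.
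\end{proof}

Beyond textbook forcing, we quote one result. It is used only for Theorem B.

\begin{fact}[Moore \cite{Moore06}]\label{moore}
There is $o:[\omega_1]^2\to\omega\times\omega$ such that for all uncountable $B,X\s\omega_1$ and all $m,n<\omega$
there are $\eta\in B$ and $i\in X$ with $\eta<i$ and $o(\eta,i)=(m,n)$.
\end{fact}

\section{The forcing poset}\label{sec3}
In Sections~\ref{sec3}--\ref{sec6}, the ground model $V$ satisfies $\ch$.

\begin{defn}
For $0<\eta<\omega_1$, a \emph{gauge on $\eta$} is a countable set of functions from $\eta$ to $\omega_1$
that is closed under $\max$ and contains every constant function with value below $\eta$.
\end{defn}

By $\ch$, we may fix a list $\langle T_\tau\mid\tau<\omega_1\rangle$ of all gauges in which each one occurs uncountably often.

\begin{defn}
Let $0<\eta\le\tau<\omega_1$ and $F:\omega_1\to\omega_1$.
The pair $(\eta,\tau)$ \emph{obeys} $F$ if $F(\eta)\le\tau$, the set $T_\tau$ is a gauge on $\eta$, and $F\res\eta\le g$ for some $g\in T_\tau$.
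\end{defn}

The following are immediate.
\begin{itemize}
\item[(O1)] A pair that obeys $F$ and $F'$ obeys $\max(F,F')$.
\item[(O2)] If $(\eta,\tau)$ obeys $F$ and $F'\le F$ on $\eta+1$, then $(\eta,\tau)$ obeys $F'$.
\item[(O3)] For all $F$ and all $\eta>0$, some pair $(\eta,\tau)$ obeys $F$.
\end{itemize}

\begin{defn}
A condition of $\mathbb L$ is a triple $p=(t_p,x_p,F_p)$ such that:
\begin{enumerate}
\item $F_p$ is a function from $\omega_1$ to $\omega_1$;
\item $t_p$ is a finite set of pairs $(\eta,\tau)$ that obey $F_p$, and the corresponding intervals $[\eta,\tau]$ are pairwise disjoint;
\item $x_p$ is a finite set of countable partial functions from $\omega_1$ to $\omega_1$, each disjoint from $t_p$ as a set of pairs.
\end{enumerate}
Put $q\le p$ if $t_q\supseteq t_p$, $x_q\supseteq x_p$ and $F_q\ge F_p$.
\end{defn}

Write $p\wedge q:=(t_p\cup t_q,\ x_p\cup x_q,\ \max(F_p,F_q))$.
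When this triple is a condition, it extends both $p$ and $q$.

\section{The properness}\label{sec4}
Fix a countable $M\prec H(\chi)$ containing $\mathbb L$ and the list of gauges, and put $\varepsilon:=M\cap\omega_1$.
The set
$$T_M:=\{F\res\varepsilon\mid F\in M\cap{}^{\omega_1}\omega_1\}$$
is a gauge on $\varepsilon$.
Define $F_M(\eta):=0$ for $\eta<\varepsilon$, and
$$F_M(\eta):=\sup\{F(\eta)+1\mid F\in M\cap{}^{\omega_1}\omega_1\}\quad\text{for }\eta\ge\varepsilon.$$

\begin{defn}
A condition $p$ is \emph{$M$-marked} if $F_p\ge F_M$ and $t_p$ contains a pair $(\varepsilon,\tau)$ with $T_\tau=T_M$.
\end{defn}

Extensions of $M$-marked conditions are $M$-marked.
Every $p\in\mathbb L\cap M$ has an $M$-marked extension, namely
\begin{equation}\label{master}
(t_p\cup\{(\varepsilon,\tau)\},\ x_p,\ \max(F_p,F_M)),
\end{equation}
for any $\tau\ge F_M(\varepsilon)$ with $T_\tau=T_M$.
Indeed, $t_p$ and the members of $x_p$ are subsets of $\varepsilon\times\varepsilon$, the function $F_p$ is unchanged below $\varepsilon$, and $F_p\res\varepsilon\in T_M$.

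\begin{lemma}\label{high}
Suppose that $p$ is $M$-marked, $(\eta,\tau)\in t_p$ and $\eta\ge\varepsilon$.
Then for every $F\in M\cap{}^{\omega_1}\omega_1$, the pair $(\eta,\tau)$ obeys $F$ and $F(\eta)<\tau$.
\end{lemma}
\begin{proof}
We have $F(\eta)<F_M(\eta)\le F_p(\eta)\le\tau$.
If $\eta=\varepsilon$, then $F\res\eta\in T_M=T_\tau$.
If $\eta>\varepsilon$, then $F$ is bounded by the constant $\varepsilon$ below $\varepsilon$, and by $F_p$ from $\varepsilon$ on.
The gauge $T_\tau$ contains that constant and a bound for $F_p\res\eta$, so it contains a bound for $F\res\eta$.
\end{proof}

\begin{lemma}\label{proper}
Every $M$-marked condition is $(M,\mathbb L)$-generic. Hence $\mathbb L$ is proper.
\end{lemma}
\begin{proof}
Let $E\in M$ be dense, and let $p\in E$ be $M$-marked.
It suffices to find $q\in E\cap M$ compatible with $p$.

Let $t$ be the set of pairs of $t_p$ with first coordinate below $\varepsilon$.
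The intervals of $t_p$ are disjoint and one of them starts at $\varepsilon$, so $t\in M$.
List the remaining pairs in increasing order as $(\eta_1,\tau_1),\dots,(\eta_k,\tau_k)$.
Since $p$ is $M$-marked, there is $g\in M\cap{}^{\omega_1}\omega_1$ with $F_p\le g$ on $\varepsilon$.

Define by downward recursion on the length when a sequence $\sigma$ of at most $k$ pairs of countable ordinals is \emph{good}.
\begin{itemize}
\item If $\sigma$ has length $k$, it is good when its pairs obey $g$ and some $q\in E$ has $t_q=t\cup\operatorname{ran}(\sigma)$.
\item If $\sigma$ is shorter, it is good when there is $\eta$ such that the set
$$Y(\sigma,\eta):=\{\tau\mid \sigma{}^\frown\langle(\eta,\tau)\rangle\text{ is good}\}$$
is infinite.
\end{itemize}
This definition has its parameters in $M$.
Let $H(\eta)$ be the supremum of the union of those sets $Y(\sigma,\eta)$ that are finite,
where $\sigma$ ranges over sequences from $\eta\times\eta$ of length less than $k$.
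Then $H\in M\cap{}^{\omega_1}\omega_1$.

Put $\sigma_j:=\langle(\eta_1,\tau_1),\dots,(\eta_j,\tau_j)\rangle$.
The sequence $\sigma_k$ is good, by Lemma~\ref{high} and since $p\in E$.
Suppose that $j>0$ and $\sigma_j$ is good.
Then $\tau_j\in Y(\sigma_{j-1},\eta_j)$, all ordinals in $\sigma_{j-1}$ are below $\eta_j$, and $\tau_j>H(\eta_j)$ by Lemma~\ref{high}.
So $Y(\sigma_{j-1},\eta_j)$ is infinite, and $\sigma_{j-1}$ is good.
It follows that the empty sequence is good.

Given a good $\sigma\in M$ of length less than $k$, choose $\eta\in M$ with $Y(\sigma,\eta)$ infinite.
Then $Y(\sigma,\eta)\cap M$ is infinite, so it contains some $\tau$ with $(\eta,\tau)\notin\bigcup x_p$.
After $k$ such steps we obtain $q\in E\cap M$ such that $t\s t_q$, and every pair in $t_q\setminus t$ obeys $g$ and lies outside $\bigcup x_p$.

We check that $p\wedge q$ is a condition.
The intervals of $t_q$ lie below $\varepsilon$ and those of $t_p\setminus t$ start at or above $\varepsilon$, so all intervals are disjoint.
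The pairs in $t_q\setminus t$ obey $F_p$ by (O2), and the pairs in $t_p\setminus t$ obey $F_q$ by Lemma~\ref{high}.
By (O1), all pairs obey $\max(F_p,F_q)$.
Finally, the members of $x_p$ miss $t_q\setminus t$ by construction,
and the members of $x_q$ miss $t_p\setminus t$ because they are subsets of $\varepsilon\times\varepsilon$.
\end{proof}

\section{Chain condition}\label{sec5}
\begin{lemma}\label{cc}
$\mathbb L$ has the $\aleph_2$-cc and forces $\ch$.
\end{lemma}
\begin{proof}
By (O1), conditions with the same first two coordinates are compatible.
By $\ch$, there are only $\aleph_1$ possibilities for these coordinates. This gives the chain condition.

Suppose that $p$ forces $\langle\dot r_\xi\mid\xi<\omega_2\rangle$ to be a sequence of distinct elements of ${}^\omega2$.
For each $\xi$, choose a model $M_\xi$ as in Section~\ref{sec4} that contains $p$ and $\dot r_\xi$.
By $\ch$, there are $\xi\ne\xi'$ and an $\in$-isomorphism $\pi$ from $M:=M_\xi$ onto $M':=M_{\xi'}$ with $\pi(\mathbb L)=\mathbb L$ and $\pi(\dot r_\xi)=\dot r_{\xi'}$.
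The map $\pi$ fixes $M\cap H(\omega_1)$ pointwise.
So the two models have the same trace $\varepsilon$ on $\omega_1$, and $\pi(F)\res\varepsilon=F\res\varepsilon$ for all $F\in M\cap{}^{\omega_1}\omega_1$.
In particular, $T_M=T_{M'}$.
Using $\max(F_p,F_M,F_{M'})$ and a large enough $\tau$ in \eqref{master}, we get $p^*\le p$ that is both $M$-marked and $M'$-marked.

Choose $r\le p^*$, $n<\omega$ and $a<2$ such that $r$ forces $\dot r_\xi(n)=a\ne\dot r_{\xi'}(n)$.
By Lemma~\ref{proper}, we may assume that $r$ extends some $q\in M$ that forces $\dot r_\xi(n)=a$.
Then $\pi(q)=(t_q,x_q,\pi(F_q))$ forces $\dot r_{\xi'}(n)=a$.
Below $\varepsilon$ we have $\pi(F_q)=F_q\le F_r$, and from $\varepsilon$ on we have $\pi(F_q)\le F_{M'}\le F_r$.
Hence $r\le\pi(q)$, a contradiction.
\end{proof}

\section{Connecting the dots}\label{sec6}
Let $G$ be $\mathbb L$-generic over $V$.
By Lemmas \ref{proper} and \ref{cc}, the models $V$ and $V[G]$ have the same $\omega_1$, $\omega_2$ and $S$.

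\begin{lemma}\label{omit}
For every $f:\omega_1\times\omega_1\to\omega_1$ in $V$ there is $\sigma:\omega_1\to\omega_1$ in $V[G]$ such that, for every $\nu<\omega_1$, the set
$$\{i<\omega_1\mid f(\xi,i)\ne\sigma(\xi)\text{ for all }\xi<\nu\}$$
is uncountable.
\end{lemma}
\begin{proof}
In $V$, fix a uniform ultrafilter $U$ on $\omega_1$ and a surjection $\psi:\omega_1\to\omega_1$ with uncountable fibres.
If $i\mapsto f(\psi(\eta),i)$ is constant on a set in $U$, let $u(\eta)$ be the constant value. Otherwise let $u(\eta):=0$.
In any condition $p$, the function $F_p$ may be increased freely above the ordinals occurring in $t_p$.
So there are $p\in G$ and $\eta_0<\omega_1$ with $F_p(\eta)>u(\eta)$ for all $\eta\ge\eta_0$.

For all $\xi,\mu,j<\omega_1$, each of the following holds for a dense set of $q\le p$.
\begin{enumerate}
\item Some $(\eta,\tau)\in t_q$ has $\eta\ge\eta_0$ and $\psi(\eta)=\xi$.
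\item For some $i>j$, the function $\eta\mapsto f(\psi(\eta),i)$ with domain $[\eta_0,\mu)$ belongs to $x_q$.
\end{enumerate}
For (1), apply (O3) to a suitable $\eta$ above all ordinals occurring in $t_q$ and $x_q$.
For (2), every $(\eta,\tau)\in t_q$ with $\eta\ge\eta_0$ has $\tau>u(\eta)$, so $\{i\mid f(\psi(\eta),i)=\tau\}\notin U$.
Hence for $U$-almost all $i$ the function in (2) is disjoint from $t_q$, and can be added to $x_q$.

For each $\xi$, choose a pair $(\eta^\xi,\sigma(\xi))$ as in (1) from a condition in $G$.
Given $\nu$ and $j$, apply (2) with $\mu>\sup_{\xi<\nu}\eta^\xi$.
As $G$ is directed, the resulting $i>j$ satisfies $f(\xi,i)\ne\sigma(\xi)$ for all $\xi<\nu$.
\end{proof}

Now work in $V[G]$, and let $\mathcal C$ be the set of candidates that lie in $V$.

\begin{defn}
A condition of $\mathbb Q$ is a pair $q=(\gamma_q,\langle a^c_q\mid c\in d_q\rangle)$,
where $\gamma_q<\omega_2$, the set $d_q\s\mathcal C$ has size at most $\aleph_1$, and each $a^c_q$ is a $c$-thin subset of $\gamma_q$.
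Put $r\le q$ if $\gamma_r\ge\gamma_q$, $d_r\supseteq d_q$, and $a^c_r\cap\gamma_q=a^c_q$ for all $c\in d_q$.
\end{defn}

The coordinatewise union of a countable descending chain is a condition.
Indeed, any $\delta\in S$ that is at most the supremum of the ordinals $\gamma_q$ in the chain is at most one of them.

\begin{lemma}\label{dist}
The intersection of $\aleph_1$ dense open subsets of $\mathbb Q$ is dense.
\end{lemma}
\begin{proof}
Let $\langle E_\nu\mid\nu<\omega_1\rangle$ be dense open sets, and let $q\in\mathbb Q$.
Using $\ch$, take a continuous increasing chain $\langle N_\xi\mid\xi<\omega_2\rangle$ of elementary submodels of $H(\chi)$ of size $\aleph_1$ such that
$N_0$ contains $\mathbb Q$, $q$, all $E_\nu$ and all countable ordinals, and ${}^\omega N_\xi\s N_{\xi+1}$ for all $\xi$.
For $\xi\in S$, the model $N_\xi$ is closed under countable sequences.

By the $\aleph_2$-cc of $\mathbb L$, there is a club $D\in V$ such that $N_\xi\cap\omega_2=\xi$ for all $\xi\in D$.
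Let $\langle\delta_i\mid i<\omega_1\rangle\in V$ enumerate the first $\omega_1$ elements of $D\cap S$, and let $\delta\in S$ be their supremum.
By the $\aleph_2$-cc again, there is a sequence $\langle c_\eta\mid\eta<\omega_1\rangle\in V$ of candidates that lists a superset of $N_\delta\cap\mathcal C$.
Write $(h^\eta,C^\eta)$ for the $\delta$-th entry of $c_\eta$.
The function $f(\eta,i):=h^\eta(\delta_i)$ lies in $V$, so Lemma~\ref{omit} provides a function $\sigma$ for it.

We build a descending sequence $\langle q_\nu\mid\nu<\omega_1\rangle$ below $q$ with $q_\nu\in E_\nu\cap N_\delta$.
At step $\nu$, let $r\in N_\delta$ be the union of $q$ and the conditions chosen so far.
Pick $i>\nu$ such that $r\in N_{\delta_i}$ and $h^\eta(\delta_i)\ne\sigma(\eta)$ for all $\eta<\nu$.
Each $C^\eta\cap\delta_i$ is countable and $\delta_i\in S$.
So there is $\beta<\delta_i$ above $\gamma_r$ and $\delta_\nu$, and above $\sup(C^\eta\cap\delta_i)$ for all $\eta<\nu$.
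Raise $\gamma_r$ to $\beta$ without changing the sets $a^c_r$, and extend the result to some $q_\nu\in E_\nu\cap N_{\delta_i}$.

If $\eta<\nu$ and $c_\eta\in d_r$, then every ordinal $\alpha$ added to coordinate $c_\eta$ at this step lies in $[\beta,\delta_i)$.
This interval is disjoint from $C^\eta$, so
\begin{equation}\label{avoid}
h^\eta(\alpha)=h^\eta(\delta_i)\ne\sigma(\eta).
\end{equation}

Let $(\delta,\langle a^c\mid c\in d\rangle)$ be the union of the sequence.
Since $d\s N_\delta$, each $c\in d$ equals some $c_\eta$.
The thinness requirement for $a^c$ holds below $\delta$ because it holds for the $q_\nu$, and it holds trivially above $\delta$.
At $\delta$, it holds with the colour $\sigma(\eta)$, because \eqref{avoid} applies at all but countably many steps.
So the union is a condition below $q$ that lies in every $E_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Force with $\mathbb Q$ over $V[G]$.
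By Lemma~\ref{dist}, no $\omega_1$-sequences of ordinals are added, so $\omega_1$, $\omega_2$ and $S$ are unchanged.
For $c\in\mathcal C$, let $A^c$ be the union of the sets $a^c_q$ over the generic filter.
Adding one point to a $c$-thin set leaves it $c$-thin, so by density $A^c$ is cofinal in $\omega_2$.
Each proper initial segment of $A^c$ is an initial segment of some $a^c_q$, so $A^c$ is $c$-thin.
Hence $c$ is not a witness.
\end{proof}

\section{The size of the continuum}\label{sec7}
In this section we assume that $2^{\aleph_0}\le\aleph_2$ and that there is no witness, and we derive a contradiction.

Since $\aleph_2^{\aleph_0}=\aleph_2$, we may fix a list $\langle y_\xi\mid\xi<\omega_2\rangle$ of the countably infinite subsets of $S$,
and a list $\langle z_\xi\mid\xi<\omega_2\rangle$ of the countable partial functions from $\omega_2$ to $\omega_2$.
Fix bijections $e_\alpha:\omega_1\to\alpha$ for $\omega_1\le\alpha<\omega_2$.

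Let $S^*:=\{\delta\in S\mid\sup(S\cap\delta)=\delta\}$.
For $\delta\in S^*$, fix a strictly increasing, continuous and cofinal $\ell_\delta:\omega_1\to\delta$ with $\ell_\delta(0)=0$ and $\ell_\delta(i+1)\in S$ for all $i$.
Put $I^\delta_i:=(\ell_\delta(i),\ell_\delta(i+1)]$.
These intervals cover $S\cap\delta$.
We shall specify candidates only on $S^*$; their other entries are arbitrary.

\begin{defn}
For a club $D\s\omega_2$, let $\Phi_D(\beta)$ be the least $\xi$ with $y_\xi\s D\setminus(\beta+1)$.
Call $\delta\in S^*$ \emph{$D$-closed} if:
\begin{enumerate}
\item $\Phi_D(\beta)<\delta$ and $\sup(y_{\Phi_D(\beta)})<\delta$ for all $\beta<\delta$;
\item $\Phi_D\res e_\alpha[\nu]\in\{z_\xi\mid\xi<\delta\}$ whenever $\omega_1\le\alpha<\delta$ and $\nu<\omega_1$.
\end{enumerate}
For such $\delta$, define $g_{\delta,D}:\omega_1\to\omega_1$ by $g_{\delta,D}(\eta):=e_\delta^{-1}(\Phi_D(\ell_\delta(\eta)))$.
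\end{defn}

For each $D$, all $\delta\in S^*$ in some club are $D$-closed.
The next two lemmas say that the functions $g_{\delta,D}$ can be made to grow quickly, and that their initial segments can be listed before $D$ is known.

\begin{lemma}\label{fast}
For every sequence $\langle\zeta_\delta\mid\delta\in S^*\rangle$ of functions from $\omega_1$ to $\omega_1$, there is a club $D$ such that
for every $D$-closed $\delta$ we have $g_{\delta,D}(\eta)>\zeta_\delta(\eta)$ for all but countably many $\eta$.
\end{lemma}
\begin{proof}
Fix $\delta\in S^*$. For $\eta<\omega_1$, consider the countable family
$$\mathcal Y_\eta:=\{y_\xi\mid \xi\in e_\delta[\zeta_\delta(\eta)+1],\ \ell_\delta(\eta)<\min(y_\xi),\ \sup(y_\xi)<\delta\}.$$
Let $E$ be the set of $\nu<\omega_1$ such that $\sup(y)<\ell_\delta(\nu)$ whenever $\eta<\nu$ and $y\in\mathcal Y_\eta$.
It is a club containing $0$.
For consecutive elements $\nu<\nu'$ of $E$, the family $\bigcup_{\nu\le\eta<\nu'}\mathcal Y_\eta$ consists of countably many infinite subsets of the interval $(\ell_\delta(\nu),\ell_\delta(\nu'))$.
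Colour their union so that each of them receives every colour below $\nu'$.
This is done by listing the countably many requirements in order type at most $\omega$ and using a fresh point for each.

These intervals are disjoint, so together we have coloured a set $L\s S\cap\delta$ whose intersection with each ordinal below $\delta$ is countable.
Let $C_\delta$ be the closure in $\delta$ of $L\cup\operatorname{ran}(\ell_\delta)$; it has order type $\omega_1$.
Let $h_\delta(\alpha)$ be the colour of $\min(C_\delta\setminus\alpha)$ if that point is in $L$, and $0$ otherwise.

Apply Lemma~\ref{club} to the resulting candidate to get $D$.
Suppose that $\delta$ is $D$-closed and $g_{\delta,D}(\eta)\le\zeta_\delta(\eta)$.
Then $y_{\Phi_D(\ell_\delta(\eta))}\in\mathcal Y_\eta$.
This set is contained in $D\cap S\cap C_\delta$, lies above $\ell_\delta(\eta)$, and receives every colour below $\eta$.
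By the choice of $D$, this cannot happen for uncountably many $\eta$.
\end{proof}

\begin{lemma}\label{predict}
For every $\delta\in S^*$ there is a sequence $\langle u_{\delta,j}\mid j<\omega_1\rangle$ of functions from $\omega_1$ to $\omega_1$ with the following property.
If $D$ is a club, $\delta$ is $D$-closed and $\mu<\omega_1$, then $g_{\delta,D}\res\mu=u_{\delta,j}\res\mu$ for some $j$.
\end{lemma}
\begin{proof}
Let $u_{\delta,j}(\eta):=e_\delta^{-1}(z_{e_\delta(j)}(\ell_\delta(\eta)))$ when this is defined, and $0$ otherwise.
The countable set $\ell_\delta[\mu]$ is contained in $e_\alpha[\nu]$ for some $\alpha\in[\omega_1,\delta)$ and $\nu<\omega_1$.
By $D$-closedness, $\Phi_D\res e_\alpha[\nu]=z_{e_\delta(j)}$ for some $j$, and this $j$ works.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $o$ as in Fact~\ref{moore}, and surjections $s_\nu:\omega\to\nu+1$ for $\nu<\omega_1$.
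For each $\eta<\omega_1$, define a candidate with clubs $C_\delta:=\operatorname{ran}(\ell_\delta)$ as follows.
If $i>\eta$ and $o(\eta,i)=(m,n)$, let $h^\eta_\delta$ be constant on $I^\delta_i$ with value
$$s_v(n),\quad\text{where }v:=u_{\delta,s_i(m)}(\eta).$$
Elsewhere, let $h^\eta_\delta$ be $0$.

Apply Lemma~\ref{club} to each of these $\aleph_1$ candidates, and let $D^*$ be the intersection of the resulting clubs.
For $\delta\in S^*$ and $\eta<\omega_1$, we obtain countable ordinals $\tau_\delta(\eta)$ and $b_\delta(\eta)$ such that
\begin{equation}\label{star}
i\ge b_\delta(\eta)\text{ and }I^\delta_i\cap D^*\ne\emptyset\quad\Longrightarrow\quad h^\eta_\delta\ne\tau_\delta(\eta)\text{ on }I^\delta_i.
\end{equation}
Let $D$ be given by Lemma~\ref{fast} for $\langle\tau_\delta\mid\delta\in S^*\rangle$.
Choose a $D$-closed $\delta$ that is a limit point of $D^*\cap S$, and write $g:=g_{\delta,D}$.
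The set $X:=\{i\mid I^\delta_i\cap D^*\ne\emptyset\}$ is uncountable.

By recursion on $\nu<\omega_1$, choose countable ordinals $\eta_\nu,j_\nu,i_\nu$ such that:
\begin{itemize}
\item $\eta_\nu>i_\mu$ for all $\mu<\nu$, and $\tau_\delta(\eta_\nu)<g(\eta_\nu)$;
\item $u_{\delta,j_\nu}$ agrees with $g$ on $\eta_\nu+1$, using Lemma~\ref{predict};
\item $i_\nu\in X$ exceeds $\eta_\nu$, $j_\nu$, and $b_\delta(\eta_\mu)$ for all $\mu\le\nu$.
\end{itemize}
There are $m,n<\omega$ and an uncountable $J\s\omega_1$ such that, for all $\nu\in J$,
$$s_{i_\nu}(m)=j_\nu\quad\text{and}\quad s_{g(\eta_\nu)}(n)=\tau_\delta(\eta_\nu).$$
By Fact~\ref{moore}, there are $\mu,\nu\in J$ with $\eta_\mu<i_\nu$ and $o(\eta_\mu,i_\nu)=(m,n)$.
Then $\mu\le\nu$, so $u_{\delta,s_{i_\nu}(m)}(\eta_\mu)=g(\eta_\mu)$.
Hence the value of $h^{\eta_\mu}_\delta$ on $I^\delta_{i_\nu}$ is $s_{g(\eta_\mu)}(n)=\tau_\delta(\eta_\mu)$.
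As $i_\nu\in X$ and $i_\nu>b_\delta(\eta_\mu)$, this contradicts \eqref{star}.
\end{proof}

\begin{remark}
The model of Theorem A satisfies $\ch$, so it contains new witnesses.
To reach Feldman's theorem one would have to iterate, and by Theorem B the iteration must add at least $\aleph_3$ reals.
Our proof does not extend to that setting.
It uses $\ch$ both to code gauges by countable ordinals and to close the models of Lemma~\ref{dist} under countable sequences.
\end{remark}

\end{document}
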